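\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand{\hot}{\mathbin{\widetilde{\otimes}}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bK}{\mathbb K}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sing}{\operatorname{Sing}}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
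\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Stable equivariant abelianization for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact Lie group, $M$ a Mackey functor and $X$ a based $G$-CW complex. For each closed subgroup $H$ we define a topological abelian group $X\hot_HM$ of finite configurations of $H$-orbits in $X\times\fh$ with labels in $M$, and prove that its homotopy groups are those of $(X\wedge HM)^H$. Up to natural weak equivalence these groups are the fixed point spaces of one explicit $G$-space, which is an equivariant infinite loop space. This extends the $RO(G)$-graded Dold-Thom theorem of dos Santos and Nie, and their model for $HM$, from finite groups to all compact Lie groups. We prove the analogous result for coMackey functors, and show that a strict topological Mackey functor cannot serve as a model in positive dimension.
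\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Dold-Thom theorem \cite{dt,mccord} describes ordinary homology by means of particles. If $X$ is a based CW complex and $A$ is an abelian group, the finite configurations of points of $X$ with labels in $A$ form a topological abelian group $X\hot A$, and
$$\pi_n(X\hot A)\cong\widetilde H_n(X;A).$$
Letting $X$ run through the spheres, one obtains the Eilenberg-Mac~Lane spectrum $HA$. The purpose of this paper is to give the corresponding description of ordinary equivariant homology for an arbitrary compact Lie group $G$.

We begin with notation. Subgroups are closed, and the Lie algebras of $G,H,J,\dots$ are $\fg,\fh,\fj,\dots$. We write $\fh_y$ for the Lie algebra of an isotropy group $H_y$. We fix an invariant inner product on $\fg$, and $\fh^\perp$ is the orthogonal complement of $\fh$ in $\fg$. Spaces with group action are compactly generated and weak Hausdorff. A topological abelian group is an abelian group object in $k$-spaces. The $\infty$-category $\cS_*^H$ of based $H$-spaces is represented by the well-pointed $H$-spaces of $H$-CW homotopy type, a class that is closed under restriction to subgroups and under smash products. Colimits in $\cS_*^H$, and colimits of spectra, are homotopy colimits. A \emph{$\cG$-space} is a continuous contravariant functor from the orbit category of $G$ to spaces, and $\Phi X$ is the $\cG$-space $G/H\mapsto X^H$.

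A \emph{Mackey functor} is an additive contravariant functor $M$ from the stable orbit category, whose objects are the $G$-spectra $\Sigma^\infty G/H_+$, to abelian groups. Its Eilenberg-Mac~Lane spectrum $HM$ represents $RO(G)$-graded Bredon cohomology \cite{lmm}, and we write
$$\widetilde H^H_\alpha(X;M)=\pi_\alpha^H(X\wedge HM)$$
for the associated homology theory. Covariant additive functors $N$ are called \emph{coMackey functors}. They are the coefficients of $RO(G)$-graded Bredon homology, whose representing spectrum we denote by $\bJ N$. The two kinds of ordinary homology coincide when $G$ is finite, and differ otherwise; see \cite[XIII.4]{may} and \cite{cwbook}.

For finite $G$, equivariant Dold-Thom theorems were proved by Lima-Filho \cite{lf} for integer coefficients and by dos Santos \cite{ds} for $G$-modules. Integer graded versions with more general coefficients are due to Nie \cite{n} and to Aguilar and Prieto \cite{ap}. The work closest to ours is that of dos Santos and Nie \cite{dsn}. For $G$ finite and any $M$, they construct a topological Mackey functor $X\hot M$, show that it is an infinite loop $\cG$-space with
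$$[\Phi S^V,X\hot M]\cong\widetilde H^G_V(X;M),$$
and deduce a model for $HM$ that needs no stabilization over representations. Still for finite groups, infinite loop space machines give other models for $HM$ \cite{cw,bo,kmz}, and topological Mackey functors have recently been studied in \cite{kmz,pahuja}.

In positive dimension the obvious generalizations are known to fail. The spectrum $V\mapsto S^V\hot\bZ$ is in general not an Eilenberg-Mac~Lane $G$-spectrum \cite[\S5.3]{schwede}, so the case to which the proof in \cite{dsn} reduces is false. Equivariant $\Gamma$-spaces also fail, already for the circle \cite{blumberg}. One difficulty is that a free orbit has its homology $\widetilde H^G_*(G_+;M)$ in degree $\dim G$, whereas labelled orbits in $G$ form a discrete group. To our knowledge no Dold-Thom theorem for $HM$ has been available in this generality.

We supply the missing dimensions by giving each particle a coordinate in the Lie algebra. Call $(x,\xi)\in X\times\fh$ \emph{balanced} if
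$$\xi\perp\fh_{(x,\xi)}.$$
In Section 2 we define a topological abelian group $X\hot_HM$, whose elements are finite sums of balanced $H$-orbits with labels in $M$. When an orbit degenerates, its label is transferred. For finite $G$ this is exactly the group $(X\hot M)(G/H)$ of \cite{dsn}. Our results hold for every compact Lie group $G$, every Mackey functor $M$ and every based $G$-CW complex $X$.
\begin{enumerate}[(i)]
\item In Section 3 we prove that $X\hot_HM$ is naturally weakly equivalent to $\Omega^\infty(X\wedge HM)^H$ (Theorem \ref{doldthom}). In particular
$$\pi_n(X\hot_HM)\cong\widetilde H_n^H(X;M).$$
\item In Section 4 we define a $G$-space $\bK(X;M)$ by a single bar construction, with no stabilization over representations. We prove that $V\mapsto\bK(\Sigma^VX;M)$ is an orthogonal $\Omega$-$G$-spectrum equivalent to $X\wedge HM$ (Theorem \ref{loopspace}).
\item It follows (Theorem \ref{final}) that $\bK(X;M)^H\simeq X\hot_HM$ for all $H$, and that
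$$[S^V,\bK(\Sigma^WX;M)]_G\cong\widetilde H^G_{V-W}(X;M).$$
Theorem \ref{comackey} is the analogue for coMackey functors.
\end{enumerate}
The equivalences on fixed points in (iii) are zigzags. One cannot do better by making the groups $X\hot_HM$ themselves into a $\cG$-space. Proposition \ref{nogo} shows that neither these groups nor any topological Mackey functor can model $G_+\wedge HM$ if $\dim G>0$ and $M(G/e)\ne0$.

To prove (i) we replace $X\wedge S^\fh$ by a homotopy equivalent space lying over it, whose fibers are spheres at the balanced points and compactified half-spaces elsewhere. This device is modelled on the Fourier-Sato transform \cite[\S3.7]{ks}. The construction in (ii) combines the coend of \cite{n,dsn} with the bar constructions of Elmendorf \cite{elmendorf} and Shimakawa \cite{shimakawa}, with finite sets replaced by certain Thom spaces of dimension $\dim G$. Blumberg \cite{blumberg} had suggested enlarging the indexing category so as to include all orbits. The proof of (ii) adapts the classical fact that looping commutes with geometric realization under connectivity hypotheses, which is used equivariantly in \cite{cw}.

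\section{Construction and examples}

In this section we define the groups $X\hot_HM$, record their formal properties, and work out some examples. A subgroup $H$ of $G$ and a Mackey functor $M$ are fixed.

We first put the transfers of $M$ in a convenient form. For $J\le H$ and a $J$-spectrum $E$, the Wirthm\"uller isomorphism \cite[II.6]{lms} gives
\begin{equation}\label{wirth}
(H_+\wedge_JE)^H\simeq(S^{\fh/\fj}\wedge E)^J.
\end{equation}
For an $H$-orbit $O$, let $I(O)$ be the one-point compactification of $\{(y,\eta)\in O\times\fh\mid\eta\in\fh_y\}$. This is a continuous functor of $O$, and $I(H/J)=H_+\wedge_JS^\fj$. By \eqref{wirth}, the spectrum $(\Sigma^{-\fh}I(H/J)\wedge HM)^H$ is equivalent to $(HM)^J$, so its homotopy is concentrated in degree $0$. Put
$$M_*(O)=\pi_0^H(\Sigma^{-\fh}I(O)\wedge HM),\qquad\text{so that } M_*(H/J)=M(G/J).$$
Then $M_*$ is a \emph{covariant coefficient system}, that is, a homotopy invariant functor from $H$-orbits to abelian groups. For $J\le L$, the projection $H/J\to H/L$ acts by the inclusion $S^0\to S^{\fl/\fj}$, followed by \eqref{wirth} for $J\le L$ and the action map. This is the usual transfer $\tr_J^L$. The following vanishing is well known.

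\begin{lemma}\label{vanish}
If $\fl$ contains a nonzero $J$-fixed vector $\zeta$ orthogonal to $\fj$, then $\tr_J^L=0$.
\end{lemma}

\begin{proof}
The formula $[h,\eta]\mapsto[h,\eta+t\zeta]$, for $0\le t\le\infty$, is an $H$-nullhomotopy of $I(H/J)\to I(H/L)$. It is continuous at infinity because $\zeta\perp\eta$.
\end{proof}

Suppose given maps $Z_\alpha\to A$ from spaces to an abelian group, such that every element of $A$ is a sum of their values. The topology \emph{generated} by these maps is the quotient topology for the summation map
$$\coprod Z_{\alpha_1}\times\dots\times Z_{\alpha_r}\to A.$$
Products of quotient maps of $k$-spaces are quotient maps, so $A$ is a topological abelian group. A homomorphism from $A$ to a topological abelian group is continuous if and only if it is continuous on each $Z_\alpha$.

Let $k$ be a covariant coefficient system and $Y$ a based $H$-space. Put $k[Y]=\bigoplus_Ok(O)$, where $O$ runs over the orbits in $Y-\{*\}$. A point $y\in Y^J-\{*\}$ defines a map $H/J\to Hy$, and we write $[y,m]\in k(Hy)$ for the image of $m\in k(H/J)$. We set $[*,m]=0$. We give $k[Y]$ the topology generated by the maps $[-,m]\colon Y^J\to k[Y]$. For finite $H$ this is the reduced form of Nie's coend \cite{n}.

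\begin{definition}
A \emph{marked $H$-space} is a based $H$-space $Y$ with an $H$-map $\mu\colon Y-\{*\}\to\fh$. A map of marked spaces is a based $H$-map $f$ such that $\mu f(y)=\mu(y)$ whenever $f(y)\neq*$. A point $y\ne*$, or its orbit, is \emph{balanced} if $\mu(y)\perp\fh_y$. For $J\le H$ we define the closed subspace
$$Z_J(Y)=\{*\}\cup\{y\in Y^J-\{*\}\mid\mu(y)\perp\fj\}.$$
We write $Y_0$ for $Y$ with the zero marking.
\end{definition}

The set of balanced points is in general neither open nor closed. The next lemma says that a particle loses its label when it reaches an unbalanced point.

\begin{lemma}\label{support}
If $y\in Z_J(Y)-\{*\}$ is not balanced, then $[y,m]=0$ in $M_*[Y]$ for all $m\in M_*(H/J)$.
\end{lemma}

\begin{proof}
The orthogonal projection of $\mu(y)$ to $\fh_y$ is nonzero, fixed by $H_y$, and orthogonal to $\fj$. Apply Lemma \ref{vanish} with $L=H_y$.
\end{proof}

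\begin{definition}\label{maindef}
For a marked $H$-space $Y$, let
$$\cA(Y)=\bigoplus_{O\text{ balanced}}M_*(O),$$
with the topology generated by the maps $[-,m]\colon Z_J(Y)\to\cA(Y)$ for $J\le H$ and $m\in M_*(H/J)$. For a based $H$-space $X$, we mark $X\wedge S^\fh$ by $\mu(x,\xi)=\xi$ and define
$$X\hot_HM=\cA(X\wedge S^\fh).$$
\end{definition}

Note that $\cA(Y_0)=M_*[Y]$, that the inclusion $\cA(Y)\to\cA(Y_0)$ is continuous, and that
\begin{equation}\label{ZJ}
Z_J(X\wedge S^\fh)=X^J\wedge S^{\fh^J\cap\fj^\perp}.
\end{equation}
For a based finite CW complex $D$ and a topological abelian group $A$, let $D\hot A$ be $\bigoplus_{D-\{*\}}A$ with the topology generated by the evident map $D\times A\to D\hot A$. For discrete $A$ this is the Dold-Thom group. Continuous homomorphisms $D\hot A\to A'$ correspond to continuous homomorphisms from $A$ to the group $F(D,A')$ of based maps.

\begin{proposition}[Functoriality]\label{funct}
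The rule $f_*[y,m]=[f(y),m]$ makes $\cA$ a functor, and $\cA(D\wedge Y)\cong D\hot\cA(Y)$ when $H$ acts trivially on $D$. The functor $X\mapsto X\hot_HM$ preserves homotopies and takes cell attachments to pushouts of topological abelian groups. The same holds for $X\mapsto k[X]$.
\end{proposition}

\begin{proof}
The rule defines a homomorphism $M_*[Y]\to M_*[Y']$ because $M_*$ is a functor. Since $f$ maps $Z_J(Y)$ to $Z_J(Y')$, Lemma \ref{support} shows that it restricts to a continuous homomorphism $\cA(Y)\to\cA(Y')$. The groups $\cA(D\wedge Y)$ and $D\hot\cA(Y)$ agree algebraically, and a homomorphism out of either one is continuous exactly when it is continuous on each $D\wedge Z_J(Y)$. Taking $D=[0,1]_+$ shows that homotopies are preserved.

Attaching a cell to $X$ adds the summands for the balanced orbits over the open cell, so it gives a pushout of abstract groups. By \eqref{ZJ} it gives a pushout of each space $Z_J$, and so the topologies agree. The proof for $k[X]$ is the same.
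\end{proof}

\begin{example}\label{finite}
If $G$ is finite then $\fh=0$ and every point is balanced. Hence $X\hot_HM=M_*[X]$, which is the group $(X\hot M)(G/H)$ of \cite{dsn}.
\end{example}

\begin{example}
Every $\xi\in\fh$ lies in $\fh_\xi$, so $0$ is the only balanced point of $S^\fh$, and $S^0\hot_HM=M(G/H)$. On the other hand every point over a free orbit is balanced, and $G_+\hot_GM=S^\fg\hot M(G/e)$ is a $K(M(G/e),\dim G)$.
\end{example}

\begin{example}
Let $G=SO(3)$, $T=SO(2)$ and $X=G/T_+$. The orbits in $G/T\times\fg$ form the closed half-plane $\fg/T$. Its interior points are free orbits, and the origin is the only balanced point of its boundary. Since $\tr_e^T=0$, we get
$$G/T_+\hot_GM=M(G/T)\times\bigl(S^2\hot M(G/e)\bigr).$$
\end{example}

\begin{example}\label{torus}
Let $G$ be a torus and $X$ a based $G$-CW complex. For a subtorus $U$, let $X_U$ be obtained from $X^U$ by collapsing to the base point the fixed sets of all strictly larger subtori. A point $(x,\xi)$ is balanced if and only if $\xi\perp\fg_x$. Sorting the points by the identity component of $G_x$ gives a natural isomorphism
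$$X\hot_GM\cong\bigoplus_UM_*[X_U\wedge S^{\mathfrak u^\perp}].$$
It is an isomorphism of topological groups. Indeed, by Lemma \ref{vanish} all transfers between subgroups of different dimensions vanish, so on both sides the topology is generated by the maps defined on the spaces $(X_U)^J\wedge S^{\mathfrak u^\perp}$, where $U$ is the identity component of $J$.
\end{example}

\section{Balanced configurations and equivariant homology}

In this section we identify the homotopy type of $X\hot_HM$. We first show that it defines a homology theory, and then compare that theory with the one represented by $HM$.

For a topological abelian group $A$, let $\spe A$ be the connective spectrum associated to the simplicial abelian group $\Sing A$, so that $\Omega^\infty\spe A\simeq A$. Call $A\to A'$ a \emph{cell extension} if it is a finite composite of pushouts of maps $S^{n-1}_+\hot\pi\to D^n_+\hot\pi$, with $\pi$ discrete and $n\ge0$.

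\begin{lemma}\label{bundle}
A cell extension $A\to A'$ is a closed embedding, and $\spe A\to\spe A'\to\spe(A'/A)$ is a cofiber sequence. Hence $\spe$ preserves pushouts along cell extensions.
\end{lemma}

\begin{proof}
By \cite[Theorem 8.8]{mccord}, the map $D^n_+\hot\pi\to S^n\hot\pi$ is a principal bundle with group $S^{n-1}_+\hot\pi$. If $A\to A'$ is a single pushout, then $A'\to A'/A=S^n\hot\pi$ is the associated bundle with fiber $A$, which proves this case. In general, let $A''\to A'$ be the last pushout. Then $A''/A\to A'/A$ is also a single pushout, with the same quotient, and the result follows by induction.
\end{proof}

A finite based $H$-CW structure on a marked space is \emph{adapted} if, in each open cell other than the base point, either all points are balanced or none is. We call the cells balanced or unbalanced accordingly.

\begin{lemma}\label{cell}
Let $Y$ have an adapted structure, and let it be obtained from a subcomplex $Y'$ by attaching one cell $\chi\colon H/L\times D^n\to Y$. If the cell is balanced, then $\cA(Y')\to\cA(Y)$ is a pushout of $S^{n-1}_+\hot M_*(H/L)\to D^n_+\hot M_*(H/L)$. If it is unbalanced, then $\cA(Y')\to\cA(Y)$ is an isomorphism of topological groups.
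\end{lemma}

\begin{proof}
In the balanced case $\chi(eL,D^n)\subset Z_L(Y)$, because $Z_L(Y)$ is closed. We can therefore form the pushout $A'$ using $(t,m)\mapsto[\chi(eL,t),m]$. In the unbalanced case put $A'=\cA(Y')$. In both cases we have a continuous bijective homomorphism $A'\to\cA(Y)$, and we must show that each $[-,m]\colon Z_J(Y)\to A'$ is continuous.

This is clear on $Z_J(Y')$. By compactness it remains to check it on $\chi^{-1}(Z_J(Y))\cap(U\times D^n)$, for each component $U$ of the closed manifold $(H/L)^J$. The maps $u\colon H/J\to H/L$ in $U$ are homotopic, so they send $m$ to one element $m_U\in M_*(H/L)$, and
$$[\chi(u,t),m]=[\chi(eL,t),m_U].$$
This is continuous if the cell is balanced, or if $m_U=0$. If the cell is unbalanced and $m_U\neq0$, the right side is nonzero for $t$ in the interior of $D^n$. By Lemma \ref{support}, such a point $\chi(u,t)$ is not in $Z_J(Y)$. The set in question therefore maps into $Z_J(Y')$, where continuity is known.
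\end{proof}

Adapted structures come from semialgebraic geometry. By a \emph{semialgebraic $H$-set} we mean an invariant semialgebraic subset of an orthogonal representation. Orbits are examples. By stereographic projection, so is the one-point compactification of a closed semialgebraic $H$-set.

Let $Y$ be a compact semialgebraic $H$-set, with finitely many invariant semialgebraic subsets given. Invariant polynomials embed $Y/H$ as a semialgebraic set, and the finitely many orbit type strata are semialgebraic. So $Y/H$ has a semialgebraic triangulation compatible with these strata and with the given subsets \cite[Theorem 9.2.1]{bcr}. If the orbit type is constant over the open simplices of a triangulation of $Y/H$, then its barycentric subdivision lifts to an $H$-CW structure on $Y$ \cite[\S\S5--6]{illman}. We conclude:
\begin{equation}\label{triang}
\parbox{0.85\textwidth}{$Y$ has a finite $H$-CW structure with semialgebraic cells, in which each of the given subsets is a union of open cells.}
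\end{equation}
If $X$ is a compact semialgebraic $H$-set, then the balanced points of $X_+\wedge S^\fh$ form a semialgebraic set, by the Tarski-Seidenberg theorem. Hence $X_+\wedge S^\fh$ has adapted structures as in \eqref{triang}.

We will use the following standard consequence of Elmendorf's theorem \cite{elmendorf}.

\begin{remark}\label{recog}
Restriction to the objects $H/K_+$ identifies colimit preserving functors from $\cS_*^H$ to spectra with functors from the orbit $\infty$-category of $H$ to spectra. Suppose that a homotopy invariant functor from based $H$-CW complexes to spectra sends the point to $0$ and cell attachments to pushouts. By induction on cells, it agrees on finite complexes with the colimit preserving extension of its restriction to orbits. It agrees on all complexes if it also commutes with the union over finite subcomplexes.
\end{remark}

\begin{proposition}\label{homology}
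The functors $X\mapsto\spe(X\hot_HM)$ and $X\mapsto\spe k[X]$ preserve colimits in $\cS_*^H$.
\end{proposition}

\begin{proof}
By Lemma \ref{cell}, the group $Q=H/K_+\hot_HM$ is a cell extension of $0$. Multiplying its cells by $D^n$ shows that $S^{n-1}_+\hot Q\to D^n_+\hot Q$ is a cell extension. By Proposition \ref{funct} and Lemma \ref{bundle}, attaching a cell $H/K\times D^n$ to $X$ gives a pushout of spectra.

By \eqref{ZJ}, the space $X\hot_HM$ is the colimit of the spaces $X'\hot_HM$ over the finite subcomplexes $X'$. The transition maps are closed embeddings of $T_1$ spaces, by Lemma \ref{bundle}. A map from a compact Hausdorff space factors through one of these stages. Otherwise its image would contain a sequence in which each term involves a new cell of $X$. Such a sequence meets every stage in a finite set, so it is infinite, closed and discrete, which is impossible. Now apply Remark \ref{recog}. For $k[X]$ the proof is the same, with the discrete group $Q=k(H/K)$.
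\end{proof}

We next define the counterpart of $\cA$ in stable homotopy theory.

\begin{definition}
For a compact marked $H$-space $Y$, let $P(Y)$ be the closed subspace
$$P(Y)=\{*\}\cup\{(y,\eta)\mid\eta\in\fh_y,\ \langle\mu(y),\eta\rangle\ge0\}$$
of $Y\wedge S^\fh$, and put $\cE(Y)=(\Sigma^{-\fh}P(Y)\wedge HM)^H$.
\end{definition}

These are functors of $Y$, and the inclusion $P(Y)\subset P(Y_0)$ gives a natural map $\cE(Y)\to\cE(Y_0)$.

\begin{lemma}\label{fourier}
For a compact $H$-space $X$, the subspace $X_+\wedge S^\fh$ defined by $\eta=0$ is an $H$-deformation retract of $P(X_+\wedge S^\fh)$. Hence $\cE(X_+\wedge S^\fh)\simeq(X_+\wedge HM)^H$, naturally in $X$.
\end{lemma}

\begin{proof}
Apart from the base point, $P(X_+\wedge S^\fh)$ consists of the triples $(x,\xi,\eta)$ with $\eta\in\fh_x$, $[\eta,\xi]=0$ and $\langle\xi,\eta\rangle\ge0$. The equivariant homotopy
$$(x,\xi,\eta)\mapsto(x,\ \xi+t\eta,\ (1-t)\eta),\qquad0\le t\le1,$$
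preserves these three conditions. It extends over the base point, because the third condition gives $|\xi+t\eta|^2+|(1-t)\eta|^2\ge|\xi|^2+\frac12|\eta|^2$.
\end{proof}

\begin{lemma}\label{zero}
On finite based $H$-CW complexes $Y$ there is a natural equivalence $\spe\cA(Y_0)\simeq\cE(Y_0)$.
\end{lemma}

\begin{proof}
We have $P((O_+)_0)=I(O)$ for an orbit $O$, and $P(D\wedge Y_0)=D\wedge P(Y_0)$ if $H$ acts trivially on $D$. The functor $Y\mapsto P(Y_0)$ takes the attachment of $O\times D^n$ to a pushout of the cofibration $I(O)\wedge S^{n-1}_+\to I(O)\wedge D^n_+$, since the comparison map is a continuous bijection of compact Hausdorff spaces. Thus Remark \ref{recog} applies to both sides. On orbits both sides take values in spectra with homotopy only in degree $0$. These form the ordinary category of abelian groups, and both functors are $M_*$.
\end{proof}

From now on $\cT$ denotes either $\spe\cA$ or $\cE$.

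\begin{lemma}\label{graded}
Let $X$ be a compact semialgebraic $H$-set, and give $Y=X_+\wedge S^\fh$ an adapted structure as in \eqref{triang}, with skeleta $Y^n$ and $Y^{-1}=*$. The source and target of
$$\cT(Y^n)/\cT(Y^{n-1})\to\cT(Y^n_0)/\cT(Y_0^{n-1})$$
have homotopy only in degree $n$. On $\pi_n$ the target is the sum of the groups $M_*(H/L)$ over the $n$-cells $H/L\times D^n$, and the map is the inclusion of the summands of the balanced cells.
\end{lemma}

\begin{proof}
For $\spe\cA$ this follows from Lemmas \ref{bundle} and \ref{cell}.

For $\cE$, the pair $(P(Y^n),P(Y^{n-1}))$ is compact and semialgebraic, so it is an $H$-CW pair by \eqref{triang}. Its quotient is the wedge, over the open $n$-cells $e=H/L\times\mathring D^n$, of the one-point compactifications $P_e$ of the parts lying over $e$. The same holds for $Y_0$, where each summand is $I(H/L)\wedge S^n$.

If $e$ is balanced, then $\langle\mu(y),\eta\rangle=0$ for all $y\in e$ and $\eta\in\fh_y$. Hence $P_e$ is the same for $Y$ as for $Y_0$. If $e$ is unbalanced, let $\nu(t)$ be the projection of $\mu(eL,t)$ to $\fl$, scaled to length one. It is $L$-fixed and continuous in $t\in\mathring D^n$. Writing $\eta=\eta'+s\nu(t)$ identifies the part over $e$ with
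$$\bigl(H\times_L\{(t,\eta')\in\mathring D^n\times\fl\mid\eta'\perp\nu(t)\}\bigr)\times[0,\infty).$$
So $P_e$ has the smash factor $[0,\infty]$, based at $\infty$, and is $H$-contractible.
\end{proof}

We can now prove the Dold-Thom theorem for the groups $X\hot_HM$.

\begin{theorem}\label{doldthom}
For based $H$-CW complexes $X$ there is a natural equivalence of spectra
$$\spe(X\hot_HM)\simeq(X\wedge HM)^H.$$
In particular $\pi_n(X\hot_HM)\cong\widetilde H^H_n(X;M)$.
\end{theorem}

\begin{proof}
We first reduce to an ordinary category of semialgebraic $H$-sets. On that category we filter both sides, and show that the resulting chain complexes are the same subcomplex of a third one.

By Proposition \ref{homology} and Remark \ref{recog}, it suffices to construct the equivalence on the orbit $\infty$-category. Let $\cR$ be the category whose objects are the $H/K\times D$, with $D$ a finite product of simplices, and whose morphisms are the continuous semialgebraic $H$-maps. Enrich it simplicially by taking the morphisms $X\times\Delta^n\to X'$ as $n$-simplices. The mapping complexes are Kan, because a simplex retracts piecewise linearly onto each horn. Every object is simplicially homotopy equivalent to an orbit. The mapping complex from $H/K$ to $H/L$ is the semialgebraic singular complex of $(H/L)^K$, which is equivalent to the full singular complex by triangulation and simplicial approximation. So the simplicial category $\cR$ presents the orbit $\infty$-category.

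A category enriched in Kan complexes and tensored with $\Delta^1$ presents the localization of its underlying ordinary category at the homotopy equivalences \cite[Proposition 1.3.4.7]{ha}. In view of Lemma \ref{fourier}, it therefore suffices to find an equivalence
$$\spe\cA(X_+\wedge S^\fh)\simeq\cE(X_+\wedge S^\fh)$$
of functors on the ordinary category $\cR$.

For $X\in\cR$ and $Y=X_+\wedge S^\fh$, put $F_{-1}\cT=F'_{-1}\cT=0$, and for $n\ge0$ put
$$F_n\cT=\colim_C\cT(C),\qquad F'_n\cT=\colim_C\cT(C_0).$$
Here $C$ runs over the directed set of closed invariant semialgebraic subsets of $Y$ that contain the base point and satisfy $\dim C/H\le n$. Each $C$ is a finite $H$-CW complex by \eqref{triang}. Semialgebraic maps do not raise dimension, so these filtered spectra are functors of $X\in\cR$. For $n\ge\dim Y/H$ we have $F_n\cT=\cT(Y)$.

By \eqref{triang}, the skeletal filtrations of adapted structures are cofinal among all filtrations of $Y$ by such subsets. We may thus pass to the filtered colimit in Lemma \ref{graded}. It follows that $F_n\cT/F_{n-1}\cT$ and $F'_n\cT/F'_{n-1}\cT$ have homotopy only in degree $n$. Write $c_n\cT$ and $c'_n\cT$ for these homotopy groups. They form chain complexes, and the natural chain map $c_*\cT\to c'_*\cT$ is injective. Its image is the sum of the images of the summands belonging to the balanced cells of all adapted structures.

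Lemma \ref{zero} gives a natural isomorphism of complexes $c'_*\spe\cA\cong c'_*\cE$. It respects the summand of each cell, by naturality with respect to the characteristic map. Hence it restricts to a natural isomorphism
$$c_*\spe\cA\cong c_*\cE.$$

Finally, consider the sequences of spectra $0=F_{-1}\to F_0\to\cdots$ in which $F_n/F_{n-1}$ has homotopy only in degree $n$. The functor taking such a sequence to the complex of groups $\pi_n(F_n/F_{n-1})$ is an equivalence from their $\infty$-category to the ordinary category of nonnegative chain complexes. This is the description of the heart of Beilinson's $t$-structure; see \cite{ariotta}. We obtain an equivalence $F_*\spe\cA\simeq F_*\cE$ of functors on $\cR$, and the theorem follows on taking the colimit over $n$.
\end{proof}

For a torus, the theorem reduces the homology represented by $HM$ to classical Bredon homology, which we denote by $\widetilde H^{\mathrm{Br}}_*$.

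\begin{corollary}
If $G$ is a torus then, in the notation of Example \ref{torus}, there is a natural isomorphism
$$\widetilde H^G_n(X;M)\cong\bigoplus_U\widetilde H^{\mathrm{Br}}_{n-\dim G/U}(X_U;M_*).$$
\end{corollary}

\begin{proof}
By Proposition \ref{homology}, $\pi_*M_*[-]$ is Bredon homology with coefficients in $M_*$. For finite $X$ the sum in Example \ref{torus} is finite, and we apply Theorem \ref{doldthom}. The general case follows by passing to the union of the finite subcomplexes.
\end{proof}

\section{$\Omega$-$G$-spectra and equivariant Eilenberg-Mac~Lane spectra}

To reach all degrees in $RO(G)$ we need one $G$-space whose fixed point spaces are the $X\hot_HM$. We begin by showing that in positive dimension this is possible only up to weak equivalence. A topological Mackey functor is an additive contravariant functor from the stable orbit category to topological abelian groups; it has an underlying $\cG$-space.

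\begin{proposition}\label{nogo}
Suppose that $n=\dim G>0$ and $A=M(G/e)\ne0$. Let $\mathcal Y$ be a $\cG$-space weakly equivalent to $\Phi\Omega^\infty(G_+\wedge HM)$. Then $\mathcal Y$ does not underlie a topological Mackey functor, and $\mathcal Y(G/e)$ is not the Dold-Thom group $G_+\hot A$ with its translation action.
\end{proposition}

\begin{proof}
By the Wirthm\"uller isomorphism, $\Omega^\infty(G_+\wedge HM)$ is equivalent to the coinduced $G$-space $Q=\Map(G,K(A,n))$. Let $G^\circ$ be the identity component. As $H^n(G^\circ;A)\ne0$, some $f\in Q$ is essential on $G^\circ$. The orbit map $G^\circ\to Q$ of $f$, followed by evaluation at $e$, is $f|_{G^\circ}$, so this orbit map is essential. Hence $G^\circ$ acts nontrivially on $\mathcal Y(G/e)$. In a topological Mackey functor it acts trivially, since its elements all give the same stable self-map of $G_+$.

The inclusion $Q^G\to Q$ of the constant maps has a retraction, so $\mathcal Y(G/G)\to\mathcal Y(G/e)$ is injective on $\pi_n=A$. This map factors through $\mathcal Y(G/e)^G$. But $(G_+\hot A)^G=0$, because no nonempty finite subset of $G$ is invariant.
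\end{proof}

We therefore use a bar construction. For $J\le K\le G$, define the based $K$-space
\begin{equation}\label{test}
C_{K,J}=K_+\wedge_JS^{\fj\oplus\fk^\perp}.
\end{equation}
Consider the lists $c=(K;J_1,\dots,J_r)$, with $r\ge0$ and $J_i\le K\le G$. For a based space $Y$, put
$$C_c=\bigvee_iC_{K,J_i},\qquad R_c(Y)=G\times_KF(C_c,Y).$$
Thus $R_c$ is a continuous functor from based spaces to $G$-spaces. Whenever such a functor is applied to an $H$-space $Y$, we give the result the diagonal $H$-action. On $R_c(Y)$ this action is $h[g,f]=[hg,h\circ f]$.

For any such functor $U$, the Yoneda lemma identifies the natural $G$-maps $R_c\to U$ with the points $s\in U(C_c)^K$, by the formula $[g,f]\mapsto g\cdot U(f)(s)$. The lists $c$ are therefore the objects of a topological category $\cD$ with
$$\cD(c,c')=R_{c'}(C_c)^K,$$
and $c\mapsto R_c(Y)$ is a continuous functor on $\cD$. Explicitly, a morphism from $c$ to $c'=(K';J_1',\dots)$ consists of a coset $gK'$ with $g^{-1}Kg\le K'$ and a based $K$-map $f\colon C_{c'}\to C_c$, where $K$ acts on $C_{c'}$ through conjugation by $g$.

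The centralizer of $H$ in $G$ acts on $R_c(Y)^H$ through the first coordinate. Its orbits in $(G/K)^H$ are open, because its Lie algebra $\fg^H$ surjects onto each tangent space. Hence
\begin{equation}\label{fibration}
R_c(Y)^H\to(G/K)^H
\end{equation}
is a fiber bundle over each component. Its fiber over $gK$ is $F(C_{gcg^{-1}},Y)^H$.

Put $E=\Sigma^{-\fg}HM$. By \eqref{wirth}, the spectrum $(C_c\wedge E)^K$ has homotopy only in degree $0$, where it is
\begin{equation}\label{Mc}
M(c):=\pi_0^K(C_c\wedge E)=\bigoplus_iM(G/J_i).
\end{equation}
A morphism $[g,f]$ acts contravariantly on these groups, by conjugation, restriction and $f_*$. This action is natural when $HM$ is replaced by an arbitrary $G$-spectrum. It is therefore induced by a matrix of stable maps of orbits that depends only on $[g,f]$, and so the functor \eqref{Mc} is determined by the Mackey functor alone. It is continuous for the discrete topology on $M(c)$, by \eqref{fibration} and the fact that nearby equivariant maps of finite complexes are equivariantly homotopic.

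\begin{definition}\label{defK}
Let $B(Y)$ be the two-sided bar construction $B(M,\cD,R(Y))$, that is, the realization without degeneracies of the simplicial space
$$[n]\mapsto\coprod_{c_0,\dots,c_n}M(c_n)\times\cD(c_{n-1},c_n)\times\dots\times\cD(c_0,c_1)\times R_{c_0}(Y).$$
For a based $G$-space $X$, define the based $G$-space
$$\bK(X;M)=B(X\wedge S^\fg)/B(*).$$
\end{definition}

Smashing a map $C_c\to X\wedge S^\fg$ with a point of $S^W$ gives associative and unital $G$-maps
$$S^W\wedge\bK(X;M)\to\bK(\Sigma^WX;M).$$
So $V\mapsto\bK(\Sigma^VX;M)$ is an orthogonal $G$-spectrum.

To study its fixed points, fix $H\le G$. Let $\cP_H\subset\cS_*^H$ be the closure under colimits of the spaces $C_{H,J}$. For $J\le H$ put
$$d(J)=\dim(\fj\oplus\fh^\perp)^J=\dim\fg^J-\dim(\fh/\fj)^J.$$
The reason for the choice \eqref{test} is that this one function bounds connectivity from below and cell dimensions from above.

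\begin{lemma}\label{estimates}
\begin{enumerate}[(a)]
\item For every $X\in\cS_*^H$, the space $X\wedge S^\fg$ lies in $\cP_H$.
\item For $Y\in\cP_H$, each $Y^J$ is $(d(J)-1)$-connected, and $(Y\wedge E)^H$ is connective.
\item If $H,L\le K$, then $C_{K,L}$ is a finite based $H$-CW complex whose cells $H/J\times D^n$ satisfy $n\le d(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to show that $X\wedge S^\fh$ lies in the closure under colimits of the spaces $H_+\wedge_JS^\fj$, and then to smash with $S^{\fh^\perp}$. By the descending chain condition on closed subgroups, we may assume this statement for all proper subgroups of $H$. We may also take $X=H/K_+$. The case $K=H$ is trivial. For $K\ne H$ we have
$$H/K_+\wedge S^\fh=H_+\wedge_K(S^{\fh/\fk}\wedge S^\fk).$$
Now apply the statement for $K$ to $S^{\fh/\fk}$, and use that $H_+\wedge_K-$ preserves colimits.

(b) Both properties are preserved by colimits, so let $Y=C_{H,L}$. The second property was noted before \eqref{Mc}. The space $Y^J$ is a Thom space over $(H/L)^J$. The fiber over $hL$ is $(\operatorname{Ad}_h\fl\oplus\fh^\perp)^J$. It has dimension at least $d(J)$, since $J\le hLh^{-1}$.

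(c) The space $C_{K,L}$ is the one-point compactification of the vector bundle $Z=K\times_L(\fl\oplus\fk^\perp)$. Its disk bundle is a compact smooth $H$-manifold, so $C_{K,L}$ has a finite $H$-CW structure \cite{illman} in which all open cells other than the base point lie in $Z$. As a representation of the isotropy group, every tangent space of $Z$ is isomorphic to $\fg$, because $\fk/\fl\oplus\fl\oplus\fk^\perp\cong\fg$ as $L$-representations. So all components of $Z^J$ have dimension $\dim\fg^J$. An open cell $H/J\times\mathring D^n$ gives an embedding of $(H/J)^J\times\mathring D^n$ in $Z^J$. Hence $\dim(\fh/\fj)^J+n\le\dim\fg^J$.
\end{proof}

\begin{proposition}\label{sifted}
For every object $c$ of $\cD$, the functor $Y\mapsto R_c(Y)^H$ from $\cP_H$ to spaces preserves sifted colimits. Moreover, $\cP_H$ is generated under sifted colimits by the spaces $C_c$ with $c$ of the form $(H;J_1,\dots,J_r)$.
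\end{proposition}

\begin{proof}
We claim that $F(C,-)^H$ preserves sifted colimits in $\cP_H$ whenever $C$ is a finite based $H$-CW complex whose cells $H/J\times D^n$ have $n\le d(J)$. We use induction on the largest $n$ that occurs, and then on the number of cells. If $C=C'\cup(H/J\times D^n)$ with $n$ maximal, then $F(C,Y)^H$ is the homotopy pullback of
$$F(C',Y)^H\longrightarrow\Map(S^{n-1},Y^J)\longleftarrow Y^J.$$
The right term preserves sifted colimits, and the other two do so by induction. The middle term is naturally based, and it is connected by Lemma \ref{estimates}(b). Sifted colimits of spaces commute with pullbacks over connected based spaces \cite[Lemma 5.5.6.17]{ha}. This proves the claim.

By Lemma \ref{estimates}(c), the claim applies to the fibers of \eqref{fibration}. Colimits of spaces over a fixed base are computed fiberwise, which gives the first assertion.

The claim also says that the finite wedges of the spaces $C_{H,J}$ are compact projective objects of $\cP_H$. By \cite[Propositions 5.5.8.15 and 5.5.8.22]{htt}, the free completion of their full subcategory under sifted colimits embeds fully faithfully in $\cP_H$, by a functor that preserves all colimits. The image is closed under colimits and contains the generators, so it is all of $\cP_H$.
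\end{proof}

\begin{theorem}\label{loopspace}
For a based $G$-CW complex $X$, the orthogonal $G$-spectrum $V\mapsto\bK(\Sigma^VX;M)$ is an $\Omega$-$G$-spectrum. It is equivalent to $X\wedge HM$, naturally in $X$.
\end{theorem}

\begin{proof}
We compare $B(Y)$ with a model for $\Omega^\infty(Y\wedge E)$. The comparison is an equivalence on the spaces $C_c$ by the Yoneda lemma, and Proposition \ref{sifted} extends this to $\cP_H$.

Represent $E$ by a prespectrum of based $G$-CW complexes $E_n$, indexed on an exhausting sequence $V_0\subset V_1\subset\cdots$ in a complete universe. Let $T(Y)$ be the reduced mapping telescope of the spaces $\Omega^{V_n}(Y\wedge E_n)$. This is a continuous functor from based spaces to based $G$-spaces, with $T(*)=*$. For $Y\in\cS_*^H$ we have $T(Y)^H\simeq\Omega^\infty(Y\wedge E)^H$.

Put $\widehat M(c)=T(C_c)^K$. This is the space of natural $G$-maps $R_c\to T$, so it is a continuous contravariant functor on $\cD$. Its path components are open, since the equivariant mapping spaces in the telescope have CW homotopy type \cite{waner}. By \eqref{Mc}, the projection to path components is a natural weak equivalence $\widehat M\to M$. Let $\widehat B(Y)=B(\widehat M,\cD,R(Y))$. Projection and evaluation give natural maps
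$$B(Y)\longleftarrow\widehat B(Y)\overset{\varepsilon}{\longrightarrow}T(Y).$$
Realization without degeneracies commutes with fixed points and computes the homotopy colimit. So the left map is a weak $H$-equivalence for every $H$-space $Y$.

We claim that $\varepsilon^H$ is a weak equivalence for $Y\in\cP_H$. If $Y=C_c$ with $c=(H;J_1,\dots,J_r)$, then $R_{c'}(Y)^H=\cD(c,c')$. In this case $\varepsilon^H$ is the augmentation
$$B(\widehat M,\cD,\cD(c,-))\to\widehat M(c),$$
which is a weak equivalence because of the usual extra degeneracy. The functor $\widehat B(-)^H$ preserves sifted colimits in $\cP_H$, since it is a homotopy colimit of products of the functors $R_{c'}(-)^H$ with fixed spaces. So does $T(-)^H$, by Lemma \ref{estimates}(b), since $\Omega^\infty$ preserves sifted colimits of connective spectra \cite[Proposition 1.4.3.9]{ha}. The claim now follows from Proposition \ref{sifted}.

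Taking $r=0$, we see that all fixed point spaces of $B(*)$ and $\widehat B(*)$ are weakly contractible. If $Y$ is a well-pointed $G$-space, then $R_c(*)\to R_c(Y)$ is a $G$-cofibration, because $C_c$ is compact. Hence $B(*)\to B(Y)$ and $\widehat B(*)\to\widehat B(Y)$ are $G$-cofibrations, and collapsing them does not change the weak $G$-homotopy types. Applying Lemma \ref{estimates}(a) for every $H$, we obtain weak $G$-equivalences
$$\bK(X;M)\longleftarrow\widehat B(X\wedge S^\fg)/\widehat B(*)\longrightarrow T(X\wedge S^\fg)$$
for all $X\in\cS_*^G$. They are natural for all based maps, equivariant or not. So they give level equivalences of orthogonal $G$-spectra when applied to the spaces $\Sigma^VX$. Finally, $V\mapsto T(\Sigma^VX\wedge S^\fg)$ is the standard $\Omega$-$G$-spectrum associated to $X\wedge S^\fg\wedge E\simeq X\wedge HM$.
\end{proof}

\begin{remark}
If $G$ is finite, then $C_c$ is a finite based $K$-set and $M(c)=C_c\hot_KM$. Restricting a label and pushing it forward along $f\colon C_c\to X$ defines a map of $\cG$-spaces from $\Phi\bK(X;M)$ to the topological Mackey functor $X\hot M$ of \cite{dsn}, compatible with the structure maps. At $G/H$ it is an equivalence on finite based $H$-sets, and both sides preserve sifted colimits. So it is a weak equivalence, and Theorem \ref{loopspace} specializes to the infinite loop space theorem of \cite{dsn}.
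\end{remark}

Theorems \ref{doldthom} and \ref{loopspace} together give the $RO(G)$-graded Dold-Thom theorem.

\begin{theorem}\label{final}
Let $G$ be a compact Lie group, $M$ a Mackey functor and $X$ a based $G$-CW complex. For all subgroups $H$ and all representations $V,W$ of $G$ we have, naturally in $X$,
$$\bK(X;M)^H\simeq X\hot_HM,\qquad[S^V,\bK(\Sigma^WX;M)]_G\cong\widetilde H^G_{V-W}(X;M).$$
The $G$-space $\bK(S^V;M)$ is an equivariant Eilenberg-Mac~Lane space $K(M,V)$, and these spaces form an orthogonal $\Omega$-$G$-spectrum equivalent to $HM$.
\end{theorem}

We end with the other ordinary homology theory. Let $N$ be a coMackey functor, so that $(G/J_+\wedge\bJ N)^G$ has the single homotopy group $N(G/J)$, in degree $0$. Replace \eqref{test} by
$$C_{K,J}=K/J_+\wedge S^{\fk^\perp},$$
and put $E=\bJ N$. By \eqref{wirth}, $(C_{K,J}\wedge E)^K\simeq(G/J_+\wedge\bJ N)^G$. So \eqref{Mc} becomes $N(c)=\bigoplus_iN(G/J_i)$, and Definition \ref{defK} gives a based $G$-space $\bK(X;N)$. Let $N_H$ be the covariant coefficient system $O\mapsto N(G\times_HO)$ on $H$-orbits.

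\begin{theorem}\label{comackey}
For a based $G$-CW complex $X$, the spaces $\bK(\Sigma^VX;N)$ form an orthogonal $\Omega$-$G$-spectrum equivalent to $\Sigma^\fg X\wedge\bJ N$. Naturally in $X$,
$$\bK(X;N)^H\simeq N_H[X\wedge S^\fh],\qquad[S^{V\oplus\fg},\bK(\Sigma^WX;N)]_G\cong\pi^G_{V-W}(X\wedge\bJ N).$$
\end{theorem}

\begin{proof}
We check Lemma \ref{estimates} with $d(J)=\dim(\fh^\perp)^J$. Parts (a) and (b) are immediate, since $\cP_H$ is now generated by the spaces $H/J_+\wedge S^{\fh^\perp}$. In (c) we have $Z=K/L\times\fk^\perp$. At a $J$-fixed point its tangent space is $\fg/\operatorname{Ad}_g\fl$ for some $g$ with $J\le gLg^{-1}$, and this is a quotient of $\fg/\fj$. So a cell $H/J\times D^n$ satisfies
$$n\le\dim(\fg/\fj)^J-\dim(\fh/\fj)^J=d(J).$$
The proofs of Proposition \ref{sifted} and Theorem \ref{loopspace} use only this lemma and the fact that $(C_c\wedge E)^K$ has homotopy only in degree $0$. They give the first assertion and the second formula.

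For the first formula, \eqref{wirth} gives
$$(X\wedge S^\fg\wedge\bJ N)^H\simeq\bigl((G_+\wedge_H(X\wedge S^\fh))\wedge\bJ N\bigr)^G.$$
The functors $Y\mapsto((G_+\wedge_HY)\wedge\bJ N)^G$ and $Y\mapsto\spe N_H[Y]$ both preserve colimits, the latter by Proposition \ref{homology}. On orbits both have homotopy only in degree $0$, where they are $N_H$. They are therefore equivalent by Remark \ref{recog}.
\end{proof}

\end{document}
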